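\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{abstheorem}{Theorem}

\newcommand{\su}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\underline{\gamma}}
\newcommand{\gu}{\overline{\gamma}}

\begin{document}

\title{The threshold for heavy monochromatic cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a positive function $w$, let $f(n,w)$ be the largest $x$ such that every red--blue coloring of the pairs from $\{2,\dots,n\}$ has a monochromatic set $S$ with $\sum_{i\in S}w(i)\ge x$. Erd\H os asked for an accurate estimate of $f(n)=f(n,1/\log)$.

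By results of R\"odl and of Conlon, Fox and Sudakov, $f(n)$ has order $\log\log\log n$, and $f(n,w)$ remains unbounded for some weights smaller than $1/\log$.

We express the constant factor in $f(n)$, and the threshold at which $f(n,w)$ becomes bounded, through one constant attached to the Ramsey numbers $r(s,t)$:

\begin{abstheorem}
Suppose that $\lim_k \frac1k\log r(\lceil\lambda k\rceil,\lceil k/\lambda\rceil)$ exists for all $\lambda\ge1$, and let $\gamma$ be the supremum of these limits. Then
\[f(n)=(\gamma^{-2}+o(1))\log\log\log n .\]
Moreover, for $w_a(x)=\prod_{i\ge0}\min\{1,a/\log^{(2i+1)}x\}$, the function $f(n,w_a)$ is bounded if $a<\gamma$ and tends to infinity if $a>\gamma$.
\end{abstheorem}

With upper and lower limits in place of limits, the corresponding bounds hold unconditionally. In particular $f(n)/\log\log\log n$ eventually lies between $0.269$ and $27/8+o(1)$.
\end{abstract}

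\maketitle

\section{Introduction}

This paper deals with a form of Ramsey's theorem in which a monochromatic set is measured by its weight, and small integers weigh more than large ones. A \emph{coloring} of a set $V$ assigns red or blue to each two-element subset of $V$. A subset of $V$ is \emph{red} (\emph{blue}) if all its pairs are, so a singleton is both red and blue. The Ramsey number $r(s,t)$ is the least $N$ such that every coloring of an $N$-element set has a red subset of size $s$ or a blue subset of size $t$.

\begin{definition}
For a positive function $w$, the \emph{$w$-weight} of a finite set $S$ is $\sum_{i\in S}w(i)$. Let $f(n,w)$ be the minimum, over all colorings of $\{2,\dots,n\}$, of the largest $w$-weight of a monochromatic set. Let $f(n)=f(n,w)$ for $w(i)=1/\log i$.
\end{definition}

The classical bounds $2^{k/2}\le r(k,k)\le 4^k$ (\cite{e47,es}) explain the choice of $1/\log$: the monochromatic set that Ramsey's theorem provides is only guaranteed a constant weight. Erd\H os \cite{e81} conjectured that nevertheless $f(n)\to\infty$, and asked for an accurate estimate of $f(n)$. R\"odl \cite{r} proved the conjecture and showed that $f(n)=O(\log\log\log n)$. Conlon, Fox and Sudakov \cite{cfs} proved a lower bound of the same order.

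The concluding section of \cite{cfs} takes up two further questions. The first is the constant factor. The authors indicate how to place it between $1/4$ and $4$. Assuming that $c_0=\lim_k\frac1k\log r(k,k)$ exists, they conjecture that
\begin{equation}\label{conj}
f(n)=(c_0^{-2}+o(1))\log\log\log n .
\end{equation}

The second is how much smaller the weight can be made. For each fixed $s$, they find that $f(n,w)$ is unbounded when
\[w(x)=\frac1{\log x\cdot\log^{(3)}x\cdots\log^{(2s-1)}x},\]
and bounded when the last factor is raised to a power greater than $1$. Weights that lie between these two sequences of functions are not covered.

\bigbreak

Both questions turn out to depend on the off-diagonal Ramsey numbers as well as on the diagonal ones.

\begin{definition}
For $\lambda\ge1$ let $\gl(\lambda)$ and $\gu(\lambda)$ be the lower and the upper limit of
\[\frac1k\log r(\lceil\lambda k\rceil,\lceil k/\lambda\rceil)\]
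as $k\to\infty$. Let $\gl=\sup_\lambda\gl(\lambda)$ and $\gu=\sup_\lambda\gu(\lambda)$. If $\gl=\gu$, we denote the common value by $\gamma$.
\end{definition}

The classical bounds give $1/2\le\gl\le\gu<\infty$. If the limit exists for every $\lambda$, as \eqref{conj} presupposes for $\lambda=1$, then $\gamma$ exists. We use these constants through the following fact.

\begin{fact}\label{fact}
Let $N\ge2$. Given a coloring of an $N$-element set, let $s\ge t$ be the sizes of its largest red and largest blue subsets, in some order.
\begin{enumerate}
\item We have $\log N\le 6s^{1/4}t^{3/4}$, and hence $s\le 36(st)^{3/2}/(\log N)^2$.
\item If $g>\gu$ and $N$ is large in terms of $g$, then $st\ge(\log N/g)^2$.
\item If $0<g<\gl$, then there is $\lambda\ge1$ with the following property. For all large $N$, some coloring of an $N$-element set has all red subsets of size at most $\lambda\log N/g$ and all blue subsets of size at most $\log N/(\lambda g)$.
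\end{enumerate}
\end{fact}

\begin{proof}
By \cite{es}, $N<r(s+1,t+1)\le\binom{s+t}t\le(2es/t)^t$. Since $\log(2ex)\le6x^{1/4}$ for $x\ge1$, this gives (1).

Suppose that (2) fails along a sequence with $N\to\infty$. By (1), $(s/t)^{1/4}<6/g$ and $t\to\infty$, so we may assume that $s/t\to\lambda^2$ for some $\lambda\ge1$. Fix $\eta>0$ with $(1+\eta)\gu<g$ and put $k=\lceil(1+\eta)\sqrt{st}\,\rceil$. Eventually $\lambda k\ge s+1$ and $k/\lambda\ge t+1$. Thus $\log N\le(\gu+o(1))k<g\sqrt{st}$, a contradiction.

For (3), choose $\lambda$ with $\gl(\lambda)>g$ and put $k=\lfloor\log N/g\rfloor$. For large $N$ we have $\log r(\lceil\lambda k\rceil,\lceil k/\lambda\rceil)>g(k+1)>\log N$.
\end{proof}

We prove below that the constant factor in $f(n)$ lies between $\gu^{-2}$ and $\gl^{-2}$ (Theorem \ref{main}). So when $\gamma$ exists, the answer to Erd\H os' question is \eqref{conj} with $\gamma$ in place of $c_0$. We also prove that the same constant locates the threshold between bounded and unbounded $f(n,w)$ (Theorems \ref{bounded} and \ref{unbounded}).

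We do not prove that the Ramsey limits exist, and we do not decide whether $\gamma=c_0$. Thus \eqref{conj} itself is neither proved nor refuted here. It is reduced to a statement about ordinary Ramsey numbers, and it is shown to imply an exponential improvement of the bound $r(k,k)\ge2^{k/2}$ (Corollary \ref{cor}).

The colorings we construct have the block form of R\"odl's coloring. The difference is that the colorings inside and between the blocks are unbalanced, in opposite directions. The lower bounds use the scheme of \cite{cfs}, in which dependent random choice makes the coloring constant between suitable subsets of the blocks. They also use two devices from the weighted Ramsey theorem of Fox, Grinshpun and Pach \cite{fgp}: bounding the product of a red and a blue weight, and grouping vertices of similar weights. We combine these into a reduction (Lemma \ref{reduction}) that loses only a factor $1+o(1)$ and can be applied to its own output any number of times.

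Throughout, $\log x$ stands for $\log_2\max\{x,1\}$ and $\log^{(i)}$ for its $i$-th iterate. The number of iterations that bring $x$ down to at most $1$ is $\log^*x$. An interval that is colored is an interval of positive integers.

\section{The Results}

\subsection{The Weight $1/\log$}

\begin{notation}
A coloring has \emph{type $(x,y)$ for $w$} if every red set has $w$-weight at most $x$ and every blue set has $w$-weight at most $y$.
\end{notation}

Exchanging the two colors turns type $(x,y)$ into type $(y,x)$.

\begin{lemma}\label{subst}
Let $0<g<\gl$, let $\lambda$ be as in Fact \ref{fact}(3), and let $\eps>0$. Let $w$ be positive and weakly decreasing on the reals $x\ge2$, and put
\[\tilde w(j)=g^{-1}\,2^{\eps(j+1)}\,w\bigl(2^{2^{\eps j}}\bigr).\]
For every sufficiently large $j_0$ there is $C$ such that the following holds for all $n\ge2$, with $d=\lfloor\eps^{-1}\log\log n\rfloor$. If $[j_0,d]$ has a coloring of type $(x,y)$ for $\tilde w$, then $[2,n]$ has a coloring of type $(C+\lambda x,\,C+y/\lambda)$ for $w$. If $d<j_0$, then $[2,n]$ has a coloring of type $(C,C)$.
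\end{lemma}

\begin{proof}
For $j_0\le j\le d$ let $A_j$ be the set of $i\le n$ with $2^{\eps j}\le\log i<2^{\eps(j+1)}$. Let $C$ be the total weight of all integers $i\ge2$ with $\log i<2^{\eps j_0}$.

The set $A_j$ lies in a set of size $N=\lfloor2^{2^{\eps(j+1)}}\rfloor$, and each of its elements weighs at most $w(2^{2^{\eps j}})$. By Fact \ref{fact}(3), $A_j$ has a coloring of type $(\lambda\tilde w(j),\tilde w(j)/\lambda)$ for $w$. Use this coloring inside $A_j$. Give all pairs between $A_i$ and $A_j$ the color that $\{i,j\}$ has in $[j_0,d]$, and color the remaining pairs arbitrarily.

The indices of the blocks met by a red set form a red subset of $[j_0,d]$. So the red set weighs at most $C+\lambda x$. In the same way a blue set weighs at most $C+y/\lambda$.
\end{proof}

\begin{theorem}\label{upper}
$f(n)\le(\gl^{-2}+o(1))\log\log\log n$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{subst} to $w=1/\log$. Then $\tilde w$ is the constant $2^\eps/g$. Put $x=2^\eps g^{-2}\log d$. By Fact \ref{fact}(3) with the colors exchanged, for large $d$ the interval $[j_0,d]$ has a coloring of type $(x/\lambda,\lambda x)$ for $\tilde w$. Hence $f(n)\le C+x$. Now $\log d=\log\log\log n+O(1)$, and we may let $\eps\to0$ and $g\to\gl$.
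\end{proof}

The lower bound takes more work. When a block is contracted to a point, that point contributes different amounts to red sets and to blue sets. So we need a version of $f$ in which each point has two weights.

\begin{definition}
Let $w$ be a positive function on a finite nonempty set $V$. A \emph{$K$-witness} for $(V,w)$ consists of a coloring of $V$ and two positive functions $p,q$ on $V$ such that:
\begin{enumerate}
\item $p(v)q(v)\ge w(v)^2$ for all $v\in V$;
\item every red set has $p$-weight at most $K$, and every blue set has $q$-weight at most $K$.
\end{enumerate}
Let $P(V,w)$ be the infimum of all $K$ for which a $K$-witness exists.
\end{definition}

Clearly $P(V,w)$ is monotone in $V$ and in $w$, and $P(V,\tau w)=\tau P(V,w)$ for $\tau>0$. Singletons show that $p,q\le K$, so $P(V,w)\ge\max w>0$. Taking $p=q=w$ shows that
\[f(n,w)\ge P([2,n],w).\]

\begin{observation}\label{pigeon}
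Fix a $K$-witness for $(V,w)$ and $\eta>0$. Suppose that $w\ge u>0$ on a nonempty set $I\su V$. Then there are $I'\su I$ and $p_0,q_0>0$ such that $p\ge p_0$ and $q\ge q_0$ on $I'$, and
\[p_0q_0=\frac{u^2}{1+\eta},\qquad |I'|\ge\frac{|I|}{1+2\log(K/u)/\log(1+\eta)} .\]
\end{observation}

\begin{proof}
On $I$ we have $u^2/K\le p\le K$. Cover this range by at most $1+2\log(K/u)/\log(1+\eta)$ real intervals of the form $[p_0,(1+\eta)p_0)$. Take for $I'$ the largest of their preimages in $I$. On $I'$ we have $q\ge u^2/p\ge u^2/((1+\eta)p_0)$.
\end{proof}

\begin{lemma}\label{constant}
If $g>\gu$ and $N=|V|$ is large in terms of $g$, then $P(V,1)\ge\log N/g$.
\end{lemma}

\begin{proof}
Choose $g_1>\gu$ and $\eta>0$ with $g_1\sqrt{1+\eta}<g$. Suppose that there is a $K$-witness with $K<\log N/g$. Observation \ref{pigeon}, with $I=V$ and $u=1$, gives a set $I'$ with $\log|I'|=(1-o(1))\log N$. By Fact \ref{fact}(2) applied to $I'$,
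\[K^2\ge p_0q_0\,(\log|I'|/g_1)^2>(\log N/g)^2\]
for large $N$. This is a contradiction.
\end{proof}

We need the following form of dependent random choice. It is \cite[Lemma 2.1]{cfs} for edge density $1/2$.

\begin{fact}\label{drc}
Consider a bipartite graph with sides $X,Y$ and at least $|X||Y|/2$ edges, where $|X|\ge2$ and $Y\ne\emptyset$. Let $s,t,h$ be positive integers with $|X|^s\le2^{(h-1)t}$. Then there is $U\su X$ with $|U|\ge2^{-t-1}|X|$ in which any $s$ vertices have at least $2^{-h}|Y|$ common neighbors.
\end{fact}

\begin{notation}
Let $\ell_j=(j!)^6$ and $I_j=[2^{\ell_j},2^{\ell_j+1})$, so that $|I_j|=2^{\ell_j}$. For a positive function $w$ let
\[\hat w(j)=\ell_j\cdot\min_{v\in I_j}w(v).\]
For $n\ge4$ let $d(n)$ be the largest $d$ with $2^{\ell_d+1}\le n$.
\end{notation}

For large $n$ and $d=d(n)$ we have
\begin{equation}\label{dn}
d\le\log\log n\le7d\log d .
\end{equation}

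\begin{lemma}\label{reduction}
For every $g>\gu$ there is $j_0$ with the following property. Let $j_0\le m\le d\le2^m$ and $V=I_m\cup\dots\cup I_d$. Suppose that $\hat w(j)\ge j^{-1/8}$ for all $j\in[m,d]$. Then
\[P(V,w)\ge\min\bigl\{m^{1/8},\ g^{-1}P([m,d],\hat w)\bigr\}.\]
\end{lemma}

\begin{proof}
Choose $g_1>\gu$ and $0<\eta\le1$ with $g_1\sqrt{1+\eta}<g$. Every requirement below that $j$ be large depends only on $g,g_1,\eta$, and is met by the choice of $j_0$. Fix a $K$-witness for $(V,w)$ with $K<m^{1/8}$. It suffices to produce a $K$-witness for $([m,d],\hat w/g)$.

Apply Observation \ref{pigeon} to $I_j$ with $u=\hat w(j)/\ell_j$. Since $K/u\le j^{1/4}\ell_j$, we obtain $V_j\su I_j$ and numbers $p_j,q_j$ such that $p\ge p_j$ and $q\ge q_j$ on $V_j$, and
\begin{equation}\label{vj}
p_jq_j=\frac{\hat w(j)^2}{(1+\eta)\ell_j^2},\qquad \log|V_j|\ge\Bigl(1-\frac1j\Bigr)\ell_j .
\end{equation}

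\begin{claim}\label{small}
Every monochromatic subset of $V_j$ has at most $j\ell_j$ elements.
\end{claim}

\begin{proof}
Let $s$ and $t$ be the sizes of the largest red and blue subsets of $V_j$. Then $sp_j\le K$ and $tq_j\le K$, so $st\le2j^{1/2}\ell_j^2$ by \eqref{vj}. Since $\log|V_j|\ge\ell_j/2$, Fact \ref{fact}(1) gives $\max\{s,t\}\le408\,j^{3/4}\ell_j\le j\ell_j$.
\end{proof}

\begin{claim}\label{extract}
There are a coloring $c'$ of $[m,d]$, red sets $R_j\su V_j$ and blue sets $B_j\su V_j$ such that
\[|R_j||B_j|\ge\bigl((1-2/j)\,\ell_j/g_1\bigr)^2\]
and, for $i<j$, all pairs between $R_i\cup B_i$ and $R_j\cup B_j$ have color $c'(i,j)$.
\end{claim}

\begin{proof}
Start with $U_j=V_j$. We shrink these sets in stages $i=m,\dots,d$, keeping
\begin{equation}\label{size}
\log|U_j|\ge(1-2/j)\,\ell_j
\end{equation}
at all times.

In stage $i$, treat $j=i+1,\dots,d$ in turn. Let $c'(i,j)$ be a color that is taken by at least half of the pairs between $U_i$ and $U_j$. Apply Fact \ref{drc} to the pairs of this color, with $X=U_i$, $Y=U_j$ and
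\[s=2i\ell_i,\qquad t=\lceil\ell_i/j^3\rceil,\qquad h=h_{ij}=2i\ell_ij^3+1 .\]
Its hypothesis holds because $|U_i|^s\le2^{2i\ell_i^2}\le2^{(h-1)t}$. Replace $U_i$ by the set that it provides.

When all $j$ have been treated, let $R_i$ and $B_i$ be a largest red and a largest blue subset of $U_i$. By \eqref{size} and Fact \ref{fact}(2), $|R_i||B_i|$ is as large as claimed. By Claim \ref{small} and \eqref{size}, $R_i\cup B_i$ is contained in an $s$-element subset of $U_i$. So for each $j>i$, at least $2^{-h_{ij}}|U_j|$ elements of $U_j$ are joined to all of $R_i\cup B_i$ in color $c'(i,j)$. Replace $U_j$ by the set of these elements. This ends stage $i$.

It remains to check that \eqref{size} is preserved. Before stage $j$, the number $\log|U_j|$ drops by at most
\[\sum_{i<j}h_{ij}\le3j^4\sum_{i<j}\ell_i\le6j^4\ell_{j-1}=\frac{6\ell_j}{j^2}.\]
During stage $j$ it drops by at most
\[\sum_{j<i\le d}\bigl(\lceil\ell_j/i^3\rceil+1\bigr)\le\frac{\ell_j}{2j^2}+2d\le\frac{\ell_j}{j^2},\]
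where we used $d\le2^m\le2^j$. The total drop is at most $7\ell_j/j^2\le\ell_j/j$, so \eqref{size} follows from \eqref{vj}.
\end{proof}

Put $p'(j)=p_j|R_j|$ and $q'(j)=q_j|B_j|$. By \eqref{vj} and Claim \ref{extract},
\[p'(j)q'(j)\ge\frac{(1-2/j)^2\,\hat w(j)^2}{(1+\eta)g_1^2}\ge\Bigl(\frac{\hat w(j)}g\Bigr)^2 .\]
If $J\su[m,d]$ is red for $c'$, then $\bigcup_{j\in J}R_j$ is red and has $p$-weight at least $\sum_{j\in J}p'(j)$. This sum is therefore at most $K$. The same holds for blue sets and $q'$. Thus $c',p',q'$ form the required $K$-witness.
\end{proof}

The asymptotics of $f(n)$ now follow.

\begin{theorem}\label{main}
\[\gu^{-2}\le\liminf_{n\to\infty}\frac{f(n)}{\log\log\log n}\le\limsup_{n\to\infty}\frac{f(n)}{\log\log\log n}\le\gl^{-2}.\]
In particular, if $\gamma$ exists then $f(n)=(\gamma^{-2}+o(1))\log\log\log n$.
\end{theorem}

\begin{proof}
The last inequality is Theorem \ref{upper}. For the first, fix $g>\gu$ and let $w=1/\log$, $d=d(n)$ and $m=\lceil d/2\rceil$. Then $\hat w(j)\ge\ell_j/(\ell_j+1)=1-o(1)$. Lemmas \ref{reduction} and \ref{constant} give
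\[f(n)\ge\min\bigl\{m^{1/8},\ (1-o(1))\,g^{-2}\log(d/2)\bigr\}.\]
By \eqref{dn}, the right-hand side is $(g^{-2}-o(1))\log\log\log n$. Let $g\to\gu$.
\end{proof}

Known bounds on Ramsey numbers turn this into explicit estimates.

\begin{lemma}\label{numbers}
$\sqrt{8/27}\le\gl\le\gu\le1.926$.
\end{lemma}

\begin{proof}
The lower bound comes from a construction of Brada\v c \cite{b}. We include the short proof of the case we need. Let $\nu\ge1$ and $k\ge2$. For $i=1,\dots,N$ choose $(x_i,y_i)$ independently and uniformly among the pairs of vectors in $\mathbb F_2^\nu$ with $\langle x_i,y_i\rangle=1$. There are at least $2^{2\nu-2}$ such pairs. Color $i<j$ red if $\langle x_i,y_j\rangle=0$, and blue otherwise. On a red set, the matrix $(\langle x_i,y_j\rangle)$ is triangular with unit diagonal and has rank at most $\nu$. So red sets have at most $\nu$ elements.

A blue set of size $k$ gives a sequence of $k$ pairs with $\langle x_i,y_j\rangle=1$ for all $i\le j$. To count such sequences, fix the dimensions $\rho_j$ of the spans of $x_1,\dots,x_j$, which can be done in at most $2^k$ ways. Given $x_1,\dots,x_j$, there are at most $2^{\nu-\rho_j}$ choices of $y_j$. There are at most $2^\nu$ choices of $x_j$ if the dimension grows at step $j$, and at most $2^{\rho_j}$ otherwise. So the number of sequences is at most
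\[2^k\cdot2^{\nu k}\prod_{\rho=1}^{\nu}2^{\nu-\rho}\le2^{k+\nu k+\nu^2/2}.\]
The expected number of blue $k$-sets is thus at most $\binom Nk2^{3k-\nu k+\nu^2/2}$. This is less than $1$ if $\log N\le\nu-3-\nu^2/(2k)$. For $k\ge3\nu/2$ we get $\log r(\nu+1,k)\ge2\nu/3-3$. Hence $\gl(\lambda)\ge2/(3\lambda)=\sqrt{8/27}$ for $\lambda=\sqrt{3/2}$.

For the upper bound we quote Gupta, Ndiaye, Norin and Wei \cite{gnnw}, who optimized the method of \cite{cgms}. They proved that for $t\le s$,
\[r(s,t)\le e^{G(t/s)s+o(s)}\binom{s+t}t,\qquad G(x)=(-0.25x+0.03x^2+0.08x^3)e^{-x}.\]
With $x=\lambda^{-2}$ this gives
\[\gu(\lambda)\ln2\le E(x)+\frac{G(x)}{\sqrt x},\qquad E(x)=\frac{(1+x)\ln(1+x)-x\ln x}{\sqrt x}.\]
The derivative of $E$ has the sign of $x\ln(1+1/x)-\ln(1+x)$, which is concave on $(0,1]$ and vanishes at both ends. So $E$ increases on $(0,1]$.

For $x\le1/4$ we have $G(x)\le0$ and $E(x)\le E(1/4)<1.26<1.926\ln 2$. For $1/4\le x\le1$ we have $\sqrt x\,e^{-x}\ge1/e$, so $G(x)/\sqrt x\le-0.14/e$. In this range the bound is at most $2\ln2-0.14/e<1.926\ln2$.
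\end{proof}

\begin{corollary}\label{cor}
For large $n$,
\[0.269\,\log\log\log n\le f(n)\le\bigl(\tfrac{27}8+o(1)\bigr)\log\log\log n .\]
Suppose that $c_0$ exists. Then \eqref{conj} holds if $\gu=c_0$, and it fails if $\gl>c_0$. So if $\gamma$ exists too, \eqref{conj} is equivalent to the statement that for every $\lambda\ge1$,
\[r(\lceil\lambda k\rceil,\lceil k/\lambda\rceil)\le r(k,k)^{1+o(1)}.\]
In any case, \eqref{conj} implies that $r(k,k)\ge1.458^k$ for all large $k$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main} and Lemma \ref{numbers} with the inequality $c_0=\gl(1)\le\gl$. For the last assertion, \eqref{conj} forces $c_0=\gl\ge\sqrt{8/27}$, and $2^{\sqrt{8/27}}>1.458$.
\end{proof}

\subsection{Lighter Weights}

Our second subject is the threshold below which a coloring can keep the weights of all monochromatic sets bounded.

\begin{definition}
For $a>0$ and real $x\ge0$ let
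\[w_a(x)=\prod_{i\ge0}\frac a{\max\{a,\log^{(2i+1)}x\}} .\]
\end{definition}

All but finitely many factors equal $1$. The function $w_a$ is positive, weakly decreasing in $x$ and weakly increasing in $a$. Whenever $\log x\ge a$,
\begin{equation}\label{rec}
w_a(x)=\frac a{\log x}\,w_a(\log\log x).
\end{equation}

\begin{observation}\label{slow}
Fix $a>0$.
\begin{enumerate}
\item $w_a(x)\ge(\log x)^{-2}$ for large $x$.
\item If $x,y\to\infty$ and $\log y/\log x\to1$, then $w_a(x)/w_a(y)\to1$.
\end{enumerate}
\end{observation}

\begin{proof}
After the first factor there are at most $\log^*x$ factors different from $1$, and for large $x$ each is at least $a/\log^{(3)}x$. This gives (1).

For (2) assume that $x\le y$. Write $x_i=\log^{(i)}x$, $y_i=\log^{(i)}y$ and $\delta_i=y_i-x_i$. Then $\delta_2=\log(y_1/x_1)\to0$, so we may assume that $\delta_2\le1$. By the mean value theorem,
\[\delta_{i+1}\le\frac{\delta_i}{\max\{1,x_i\}\ln2}.\]
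Thus $\delta_{i+1}\le\delta_i/2$ as long as $x_i\ge3$, and $\delta_{i+1}\le1.5\,\delta_i$ always. At the first $i\ge2$ with $x_i<3$ we have $y_i<4$, so $y_{i+3}=0$. Hence $\sum_{i\ge2}\delta_i\le6\delta_2$, and
\[1\le\frac{w_a(x)}{w_a(y)}\le\frac{y_1}{x_1}\exp\Bigl(\frac1a\sum_{i\ge3}\delta_i\Bigr)\to1 .\qedhere\]
\end{proof}

By \eqref{rec} and Observation \ref{slow}(1), every $w_a$ lies strictly between the two sequences of weights from \cite{cfs} that were recalled in the introduction.

\begin{theorem}\label{bounded}
If $a<\gl$, then $f(n,w_a)$ is bounded.
\end{theorem}

\begin{proof}
Choose $g\in(a,\gl)$, and then $\eps>0$ and $\theta$ with $2^\eps a/g<\theta<1$. Apply Lemma \ref{subst} to $w=w_a$. By \eqref{rec} and Observation \ref{slow}(2), for large $j$,
\[\tilde w(j)=\frac{2^\eps a}g\,w_a(\eps j)\le\theta\,w_a(j).\]
Take $j_0\ge2$ so large that this inequality and $j<2^{2^{\eps j}}$ both hold for all $j\ge j_0$. Let $C$ be the constant from the lemma, and put $M=\lambda C/(1-\theta)$.

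We show by induction on $n$ that $[2,n]$ has a coloring of type $(M,M)$ and a coloring of type $(\lambda M,M/\lambda)$ for $w_a$. Let $d=\lfloor\eps^{-1}\log\log n\rfloor$. If $d<j_0$, then a coloring of type $(C,C)$ serves for both, since $C\le M/\lambda$.

Otherwise $2\le d<n$. By the induction hypothesis, after exchanging colors in the second coloring, $[j_0,d]$ has colorings of types $(\theta M,\theta M)$ and $(\theta M/\lambda,\lambda\theta M)$ for $\tilde w$. Lemma \ref{subst} turns them into colorings of $[2,n]$ of types
\[(C+\lambda\theta M,\ C+\theta M/\lambda)\qquad\text{and}\qquad(C+\theta M,\ C+\theta M).\]
Since $C=(1-\theta)M/\lambda$, the first is of type $(\lambda M,M/\lambda)$ and the second is of type $(M,M)$. Hence $f(n,w_a)\le M$ for all $n$.
\end{proof}

By compactness, for $a<\gl$ there is a single coloring of all the integers in which the $w_a$-weights of monochromatic sets are bounded.

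\begin{theorem}\label{unbounded}
If $a>\gu$, then $f(n,w_a)\to\infty$.
\end{theorem}

\begin{proof}
Let $w=w_a$ and $P_n=P([\log n,n],w)$. We have $f(n,w)\ge P_n$ for $n\ge4$, so it suffices to show that $P_n\to\infty$.

Choose $g\in(\gu,a)$ and $\theta$ with $1<\theta<a/g$. Note that $\log\log(\ell_j+1)/\log j\to1$. So \eqref{rec} and Observation \ref{slow} give, for large $j$,
\[\hat w(j)\ge\ell_j\,w(2^{\ell_j+1})=\frac{a\,\ell_j}{\ell_j+1}\,w(\log(\ell_j+1))\ge\theta g\,w(j)\ge j^{-1/8}.\]

Let $n$ be large, and put $d=d(n)$ and $m=\lceil\log d\rceil$. By \eqref{dn}, $\log\log n\le7m2^m\le\ell_m$. Therefore $I_m\cup\dots\cup I_d\su[\log n,n]$. Lemma \ref{reduction} applies and yields, for all $n$ from some $n_0$ on,
\begin{equation}\label{step}
P_n\ge\min\bigl\{(\log d(n))^{1/8},\ \theta P_{d(n)}\bigr\}.
\end{equation}
We may assume that $2\le d(n)<n$ for $n\ge n_0$. Then \eqref{step} and induction on $n$ show that every $P_n$ is at least $\min\{1,P_1,\dots,P_{n_0}\}$, which is positive. So $L=\liminf P_n>0$. Since $d(n)\to\infty$, \eqref{step} also gives $L\ge\theta L$. As $\theta>1$, this forces $L=\infty$.
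\end{proof}

\begin{corollary}
There is a constant $a^*$ with
\[0.544<\gl\le a^*\le\gu\le1.926\]
such that the following holds for every positive function $w$. If $w\le w_a$ eventually for some $a<a^*$, then $f(n,w)$ is bounded. If $w\ge w_a$ eventually for some $a>a^*$, then $f(n,w)\to\infty$. If $\gamma$ exists, then $a^*=\gamma$.
\end{corollary}

\begin{proof}
The function $f(n,w)$ is weakly increasing in $n$ and in $w$, and altering finitely many values of $w$ changes it by a bounded amount. Let $a^*$ be the supremum of all $a$ for which $f(n,w_a)$ is bounded. The bounds on $a^*$ follow from Theorems \ref{bounded} and \ref{unbounded} and Lemma \ref{numbers}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{b} D. Brada\v c, \emph{Off-diagonal Ramsey numbers}, arXiv preprint, 2026.

\bibitem{cgms} M. Campos, S. Griffiths, R. Morris and J. Sahasrabudhe, \emph{An exponential improvement for diagonal Ramsey}, arXiv:2303.09521.

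\bibitem{cfs} D. Conlon, J. Fox and B. Sudakov, \emph{Two extensions of Ramsey's theorem}, Duke Math. J. 162 (2013), 2903--2927.

\bibitem{e47} P. Erd\H os, \emph{Some remarks on the theory of graphs}, Bull. Amer. Math. Soc. 53 (1947), 292--294.

\bibitem{e81} P. Erd\H os, \emph{On the combinatorial problems which I would most like to see solved}, Combinatorica 1 (1981), 25--42.

\bibitem{es} P. Erd\H os and G. Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. 2 (1935), 463--470.

\bibitem{fgp} J. Fox, A. Grinshpun and J. Pach, \emph{The Erd\H os--Hajnal conjecture for rainbow triangles}, J. Combin. Theory Ser. B 111 (2015), 75--125.

\bibitem{gnnw} P. Gupta, N. Ndiaye, S. Norin and L. Wei, \emph{Optimizing the CGMS upper bound on Ramsey numbers}, arXiv:2407.19026.

\bibitem{r} V. R\"odl, \emph{On homogeneous sets of positive integers}, J. Combin. Theory Ser. A 102 (2003), 229--240.

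\end{thebibliography}

\end{document}
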